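\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\nl}{nl}

\title{A Binary Linear Code That Is Not Normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1985, Graham and Sloane asked whether every binary linear code is normal. That is, given such a code of covering radius $R$, is there a coordinate that splits it into two halves whose distances to any word add up to at most $2R+1$? We show that the answer is no. Our counterexamples are punctured first-order Reed--Muller codes, and we compute their covering radius exactly. The same method shows that a balanced Boolean function of an even number $k$ of variables has nonlinearity at most $2^{k-1}-2^{k/2-1}-\Omega(k)$.
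\end{abstract}

\section{Introduction}

The \emph{covering radius} of a code $C\subseteq\F_2^n$ is the least $R$ for which the Hamming balls of radius $R$ about the codewords cover the whole space. Many good covering codes are assembled from smaller ones. The direct sum of two codes adds their lengths, dimensions and covering radii. Graham and Sloane \cite{GS85} found that one can often do better by letting the two codes share a coordinate, and they isolated a property that makes this possible.

For a coordinate $i$ and $b\in\F_2$, let $C^{(i)}_b$ be the set of codewords with $i$-th entry $b$. The coordinate is \emph{acceptable} if both of these sets are nonempty and
\[
d\big(w,C^{(i)}_0\big)+d\big(w,C^{(i)}_1\big)\le 2R+1\qquad\text{for all }w\in\F_2^n.
\]
A code with an acceptable coordinate is \emph{normal}. Two normal linear codes of lengths $n_1,n_2$, dimensions $k_1,k_2$ and covering radii $R_1,R_2$ can be merged into a code of length $n_1+n_2-1$, dimension $k_1+k_2-1$ and covering radius at most $R_1+R_2$. The following question goes back to \cite{GS85}; see also \cite[Chapter 4]{CHLL97}.

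\begin{question}\label{q:normal}
Is every nonzero binary linear code normal?
\end{question}

Nonlinear codes that fail to be normal were found soon afterwards by Frankl (see \cite{KS87}). For binary linear codes, all the results we know of are positive. We answer Question~\ref{q:normal} in the negative.

\begin{restatable}{thm}{main}\label{thm:main}
For every integer $a\ge160000$, there is a binary linear code of length $4^a-16$, dimension $4a-4$ and covering radius $2^{2a-1}-2^{a-1}-11$ that is not normal.
\end{restatable}

Our argument has some resemblance to work of Jaber and Kumar \cite{JK26} on a covering problem for sumsets. They treat a point that escapes a family of Hamming balls as a coloring of small discrepancy. They also rule out coverings by passing to an affine subspace too large to fit inside two antipodal balls. In our setting, a word far from our code is a coloring whose Fourier transform clusters at two antipodal values, and we determine its structure by passing to affine subspaces of a suitable dimension. The fact about subspaces that we need (Lemma~\ref{lem:round}) differs from theirs, and we do not use their theorems.

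This structural result has a second application. The \emph{nonlinearity} $\nl(f)$ of $f\colon\F_2^k\to\F_2$ is its Hamming distance from the affine functions. Its \emph{sum-of-squares indicator} \cite{ZZ95} is $\sigma(f)=\sum_y\big(\sum_x(-1)^{f(x)+f(x+y)}\big)^2$. For even $k$, bent functions attain the best possible values $\nl(f)=2^{k-1}-2^{k/2-1}$ and $\sigma(f)=2^{2k}$. They are never \emph{balanced}, meaning that they never take the values $0$ and $1$ equally often.

\begin{restatable}{thm}{balanced}\label{thm:balanced}
For all sufficiently large even $k$, every balanced $f\colon\F_2^k\to\F_2$ satisfies
\[
\nl(f)\le 2^{k-1}-2^{k/2-1}-\frac{k}{160000}
\qquad\text{and}\qquad
\sigma(f)\ge 2^{2k}+\frac{2^{3k/2}}{20}.
\]
\end{restatable}

The strongest earlier general bounds that we know of are $\nl(f)\le2^{k-1}-2^{k/2-1}-2$ \cite{SZZ93} and $\sigma(f)\ge2^{2k}+2^{k+3}$ \cite{SLCS98}. Our bound on $\sigma(f)$ is sharp apart from the constant $1/20$.

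\subsection{Related Work}

\subsubsection{Normal codes}
A binary linear code is known to be normal if, for example, its dimension is at most $5$, its minimum distance is at most $3$, or its covering radius is at most $2$ \cite{CLS86,KS87}. Further sufficient conditions are collected in \cite[Chapter 4]{CHLL97}. Hou \cite{Hou97} studied normality for first-order Reed--Muller codes. The closest negative results are the nonlinear examples in \cite{KS87} and the examples over larger alphabets of Lobstein and van Wee \cite{LvW89}.

An acceptable coordinate can be repeated twice more at a cost of only $1$ in covering radius \cite{GS85}. Proposition~\ref{prop:criterion} is a Fourier version of this observation. In our codes, repeating any coordinate twice more costs $2$.

\subsubsection{Bent functions}
Our construction starts from the inner product bent function \cite{Rot76} and alters it on affine subspaces, a device used by Carlet \cite{Car93} and Dobbertin \cite{Dob94}. The link between divisibility of a Fourier transform and algebraic degree, used in Proposition~\ref{prop:div}, is standard; see \cite{Car21}. Gopalan, O'Donnell, Servedio, Shpilka and Wimmer \cite{GOSSW11} used random restrictions to subspaces to study the granularity of Fourier coefficients, and Lemma~\ref{lem:round} is in the same spirit. In the direction opposite to Theorem~\ref{thm:balanced}, Schmidt \cite{Sch19} used Spencer's discrepancy theorem to construct highly nonlinear functions.

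\subsection{Open Questions}

Our codes are extremely long, and we have not tried to optimize the constants. How short can a counterexample to Question~\ref{q:normal} be? Next, let $t[n,k]$ be the least covering radius of a binary linear code of length $n$ and dimension $k$. A positive answer to Question~\ref{q:normal} would have given the conjectured inequality $t[n+2,k]\le t[n,k]+1$ for $k\ge1$. Theorem~\ref{thm:main} closes that route but does not decide the inequality.

Dobbertin \cite{Dob94} conjectured a recursion for the largest nonlinearity of a balanced function. It would put a term of order $2^{k/4}$ in place of $k/160000$ in Theorem~\ref{thm:balanced}. Our bound falls well short of this.

\subsection{Organization}

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:main} defines the codes and reduces Theorem~\ref{thm:main} to three lemmas, and Section~\ref{sec:balanced} deduces Theorem~\ref{thm:balanced}. The two lemmas specific to our codes are proved in Section~\ref{sec:specific}. The structural lemmas are proved in Section~\ref{sec:structure}.

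\section{Preliminaries}\label{sec:prelim}

Throughout, $a$ is a positive integer and $L=2^a$. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. For $h\colon\F_2^k\to\mathbb{R}$, put
\[
\wh h(z)=\sum_x h(x)(-1)^{x\cdot z},\qquad \|h\|_1=\sum_x|h(x)|,\qquad \|h\|_2^2=\sum_x h(x)^2.
\]
Expectations are over uniform $z$ unless stated otherwise. Thus $\E\,\wh h^{\,2}=\|h\|_2^2$, and $|h(x)|\le\E|\wh h|$ for every $x$. We call the numbers $h(x)$ the \emph{coefficients} of $\wh h$. If $h$ is integer-valued, then $|\wh h|\le\|h\|_1\le\|h\|_2^2$. A function $g$ is \emph{flat} if it is integer-valued and $|\wh g(z)|=L$ for every $z$. In that case $\|g\|_2^2=L^2$.

For $\Lambda\subseteq\F_2^k$, let $C(\Lambda)\subseteq\F_2^\Lambda$ be the linear code formed by the restrictions of affine functions to $\Lambda$. A \emph{coloring} of $\Lambda$ is a function that is $\pm1$ on $\Lambda$ and $0$ elsewhere. Set
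\[
\disc(\Lambda)=\min_h\max_z|\wh h(z)|,
\]
where $h$ ranges over the colorings of $\Lambda$. A coloring \emph{tripled at} $\gamma\in\Lambda$ is obtained from a coloring by multiplying its value at $\gamma$ by $3$.

\begin{proposition}\label{prop:criterion}
The covering radius of $C(\Lambda)$ is $R=(|\Lambda|-\disc(\Lambda))/2$. If some coloring $h'$ tripled at $\gamma$ has $|\wh{h'}|\le\disc(\Lambda)-2$ everywhere, then the coordinate $\gamma$ is not acceptable.
\end{proposition}

\begin{proof}
Identify a word $w$ with the coloring $h=(-1)^w$. For the codeword $c(x)=b+x\cdot z$ we have $|\Lambda|-2d(w,c)=(-1)^b\wh h(z)$, which gives the formula for $R$.

Now let $h=(-1)^w$ be the coloring from which $h'$ was obtained. Then
\[
|\Lambda|-2d(w,c)=(-1)^b\wh{h'}(z)-2h(\gamma)(-1)^{c(\gamma)},
\]
so $d(w,c)\ge R+1+h(\gamma)(-1)^{c(\gamma)}$. Hence $w$ has distance at least $R$ from one half of the code and at least $R+2$ from the other.
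\end{proof}

We also need two facts about divisibility.

\begin{proposition}\label{prop:div}
Let $g\colon\F_2^k\to\Z$.
\begin{enumerate}
\item If $\E|\wh g-Ls|<1$ for some $s\colon\F_2^k\to\{\pm1\}$, then every value of $\wh g$ is an odd multiple of $L$.
\item If $L$ divides every value of $\wh g$, then $g$ is odd at no point or at $L$ or more points.
\end{enumerate}
\end{proposition}

\begin{proof}
Expand $\wh g(z)=\sum_xg(x)\prod_{i:x_i=1}(1-2z_i)$ as a multilinear polynomial on $\{0,1\}^k$. Each monomial of degree $d$ has a coefficient divisible by $2^d$. Suppose that $2^j$ divides all values of $\wh g$. By M\"obius inversion it divides all the coefficients of this polynomial, so $\wh g/2^j\bmod2$ has degree at most $j$ over $\F_2$. Any value taken by such a polynomial is taken with probability at least $2^{-j}$.

If $j<a$, then $|\wh g-Ls|\ge2^j$ wherever $\wh g/2^j$ is odd. Under the hypothesis of (1), this happens with probability less than $2^{-j}$, and therefore never. By induction on $j$, all values of $\wh g$ are divisible by $L$. Likewise $|\wh g-Ls|\ge L$ wherever $\wh g/L$ is even, so this never happens either.

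For (2), let $T$ be the set where $g$ is odd, and suppose that $0<|T|<L$. Repeatedly pick a coordinate that is not constant on the remaining points of $T$, and fix it so as to keep at most half of them. After $j<a$ steps we reach a subcube containing exactly one point of $T$, so the sum of $g$ over this subcube is odd. But that sum is $2^{-j}$ times a signed sum of values of $\wh g$, which is even.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first recall the statement.

\main*

Let $Q=\F_2^2$ and $X=\F_2^{a-2}$. We work in the space $\F_2\times Q\times X^4$, which has dimension $4a-5$. Points are written $(\eps,\eta,y_1,y_2,y_3,y_4)$, and frequencies are written $(z_0,q,z_1,z_2,z_3,z_4)$. Indices in $\{1,2,3,4\}$ are read cyclically. Define four affine subspaces, each of size $L^2/4$, by
\[
W_j=\{(\eps,\eta,y_1,\dots,y_4)\mid \eps\equiv j \pmod 2,\ \ y_i=0\text{ for }i\notin\{j,j+1\}\}.
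\]
The only nonempty intersections among them are $Q_1\coloneqq W_1\cap W_3$ and $Q_0\coloneqq W_2\cap W_4$, where $Q_\eps=\{\eps\}\times Q\times\{0\}^4$. Hence the set
\[
\Lambda_0=(W_1\cup W_2\cup W_3\cup W_4)\setminus(Q_0\cup Q_1)
\]
has $L^2-16$ points. Fix nonzero $\lambda\in Q$ and $\xi\in X$, and put
\begin{align*}
d_0&=(0,0,0,0,0,0), & p_0&=(0,\lambda,0,\xi,0,0),\\
d_1&=(1,0,0,0,0,0), & p_1&=(1,0,0,\xi,0,0).
\end{align*}
Let $O=\{d_0,d_1,p_0,p_1\}$. The sum of these four points is $\ell\coloneqq(0,\lambda,0,0,0,0)$. Note that $d_\eps\in Q_\eps$ and $p_0,p_1\in\Lambda_0$. Our code is $C(\Lambda)$, where
\[
\Lambda=\big(\Lambda_0\setminus\{p_0,p_1\}\big)\cup\{d_0,d_1\}.
\]

Three lemmas go into the proof. The first supplies flat functions that are almost colorings of $\Lambda$, with one large value at any point we choose.

\begin{restatable}{lemma}{construct}\label{lem:construct}
Let $a\ge5$, and let $\gamma\in\Lambda$ have first coordinate $\eps$. There is a flat function $g$ that is $\pm1$ on $\Lambda_0\setminus\{\gamma\}$ and whose only other nonzero values are as follows.
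\begin{enumerate}
\item If $\gamma\in\Lambda_0$, then $g(\gamma)=3$ and $|g(d_\eps)|=|g(d_\eps+\ell)|=2$.
\item If $\gamma=d_\eps$, then $g(\gamma)=4$.
\end{enumerate}
\end{restatable}

The second says that a true coloring of $\Lambda$ is never very close to a flat function.

\begin{restatable}{lemma}{faraway}\label{lem:far}
Let $a\ge5$. If $h$ is a coloring of $\Lambda$ and $g$ is flat, then $|\wh h(z)-\wh g(z)|>4$ for some $z$.
\end{restatable}

The third applies to any set of about $L^2$ points. It says that a coloring whose transform barely exceeds $L$ is a small perturbation of a flat function.

\begin{restatable}{lemma}{stable}\label{lem:stable}
Let $K\ge1$ and $a\ge40000K$. Suppose that $h\colon\F_2^k\to\{0,\pm1\}$ has $\|h\|_2^2\ge L^2-16$, and that $|\wh h|\le L+K$ everywhere. Then there is a flat function $g$ with $\|h-g\|_1\le2^{a/5}$. If $K=4$, then moreover $|\wh h-\wh g|\le4$ everywhere.
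\end{restatable}

It may seem strange that tripling one value of a coloring can lower its discrepancy, so we start with a simpler case. Let $a\ge5$, and suppose that a coloring $h$ of $\Lambda$ had $|\wh h|\le L$ everywhere. Parseval's identity would give
\[
\E\big(L-|\wh h|\big)\le\E\big(L^2-\wh h^{\,2}\big)/L=16/L<1.
\]
Proposition~\ref{prop:div}(1) would then make $h$ flat, which is impossible because $\|h\|_2^2<L^2$. The obstruction is that $h$ has too \emph{little} mass, and tripling a value supplies $8$ of the $16$ missing units. The four points of $O$ are placed so that the other $8$ units can be supplied cheaply, while all $16$ cannot.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $|\Lambda|=L^2-16$. The set $\Lambda$ contains more than half of each $W_j$, so its affine span contains every $W_j$ and is the whole space. Thus $C(\Lambda)$ has dimension $4a-4$.

Lemmas~\ref{lem:far} and~\ref{lem:stable}, with $K=4$, show that $\disc(\Lambda)>L+4$. Since $|\Lambda|$ is even, so is $\disc(\Lambda)$, and hence $\disc(\Lambda)\ge L+6$.

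Fix $\gamma\in\Lambda$, and take $\eps$ and $g$ from Lemma~\ref{lem:construct}. We will find $e$ with $|\wh e|\le4$ such that $h'=g+e$ is a coloring tripled at $\gamma$. In both of the cases below, set $e(p_i)=-g(p_i)=\pm1$ for $i=0,1$. All values of $e$ that we do not specify are zero.

If $\gamma=d_\eps$, set $e(d_\eps)=-1$ and $e(d_{1-\eps})=1$. Then $|\wh e|\le\|e\|_1=4$.

If $\gamma\in\Lambda_0$, set
\[
e(d_\eps)=-g(d_\eps)/2,\qquad e(d_\eps+\ell)=-g(d_\eps+\ell),\qquad e(d_{1-\eps})=\pm1.
\]
The four points $p_0,p_1,d_{1-\eps},d_\eps+\ell$ add up to zero. Choose the last sign so that the product of $e$ over these points is negative. For every $z$, their contributions to $\wh e(z)$ have absolute values $1,1,1,2$ and a negative product. They do not all have the same sign, so their sum is at most $3$ in absolute value. The point $d_\eps$ contributes $\pm1$, and so $|\wh e|\le4$.

In either case, $h'$ is a coloring tripled at $\gamma$ with $|\wh{h'}|\le L+4$. Undoing the tripling changes the transform by $2$, so $\disc(\Lambda)=L+6$. Proposition~\ref{prop:criterion} now shows that the covering radius is $(L^2-L-22)/2$ and that $\gamma$ is not acceptable. Since $\gamma$ was arbitrary, the code is not normal.
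\end{proof}

\section{Proof of Theorem~\ref{thm:balanced}}\label{sec:balanced}

We turn to the second application.

\balanced*

The bound on $\sigma(f)$ uses the rounding lemma behind Lemma~\ref{lem:stable}. Informally, if the transform of an integer-valued function is small modulo $2^t$, then it agrees modulo $2^t$ with the transform of a small integer-valued function.

\begin{restatable}{lemma}{rounding}\label{lem:round}
Let $t\ge1$ be an integer, and let $u,v\colon\F_2^k\to\Z$ satisfy $u\equiv\wh v\pmod{2^t}$ and $\E u^2\le2^t/20$. Then there is $e\colon\F_2^k\to\Z$ such that
\[
u\equiv\wh e\pmod{2^t},\qquad \|e\|_2^2\le4\,\E u^2,\qquad \E(u-\wh e)^2\le\E u^2.
\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $a=k/2$ and $h=(-1)^f$. Then $\|h\|_2^2=L^2$, $\wh h(0)=0$ and $\nl(f)=(L^2-\max|\wh h|)/2$. If $\max|\wh h|\le L+a/40000$, then Lemma~\ref{lem:stable} gives $|\wh h(0)|\ge L-2^{a/5}>0$. This contradiction proves the first bound.

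For the second, let $s$ be the sign of $\wh h$, with $s=1$ where $\wh h=0$, and put $u=\wh h-Ls$. Suppose that $\E u^2\le L/20$. Take $e$ from Lemma~\ref{lem:round} with $t=a$, and let $g=h-e$. The function $\wh g-Ls=u-\wh e$ is divisible by $L$ and has mean square at most $L/20$. Hence $\E|\wh g-Ls|\le1/20$, and Proposition~\ref{prop:div}(1) gives $|\wh g(0)|\ge L$. But $|\wh g(0)|=|\wh e(0)|\le\|e\|_2^2\le L/5$. We conclude that $\E u^2>L/20$, and Parseval's identity gives
\[
\sigma(f)=\E\,\wh h^{\,4}=L^4+\E\big(\wh h^{\,2}-L^2\big)^2\ge L^4+L^2\,\E u^2\ge L^4+L^3/20.\qedhere
\]
\end{proof}

To see that $L^3$ is the right order, let $\pi\colon\F_2^a\to\F_2^a$ fix every nonzero vector and send $0$ to a nonzero vector. The function $f(x,y)=x\cdot\pi(y)$ is balanced. Here $\wh h(z,z')=L\sum_{y:\pi(y)=z}(-1)^{y\cdot z'}$, which gives $\sigma(f)=L^4+6L^3$.

\section{Proofs of Lemma~\ref{lem:construct} and Lemma~\ref{lem:far}}\label{sec:specific}

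To build a flat function, we place a bent function on each $W_j$ and assign each of them its own value of the frequency $q$. We then let neighboring subspaces exchange a row or a column. The large value appears where the row and the column of $W_1$ cross.

\construct*

\begin{proof}
The affine bijection $(\eps,\eta,y_1,y_2,y_3,y_4)\mapsto(\eps+1,\eta,y_4,y_1,y_2,y_3)$ preserves flatness and maps $W_j$ to $W_{j+1}$. It exchanges $d_0$ with $d_1$, and $d_0+\ell$ with $d_1+\ell$. It therefore suffices to construct $g$ for every
\[
\gamma=(1,\eta_0,\alpha,\beta,0,0)\in(W_1\cap\Lambda_0)\cup\{d_1\}.
\]

List the elements of $Q$ as $q_1,\dots,q_4$, and let $\theta_i(\eta)=\pm(-1)^{\eta\cdot q_i}$. We will choose the order and the signs at the end. Let $g=g_1+g_2+g_3+g_4$, where $g_j$ vanishes outside $W_j$ and is given on $W_j$ by
\begin{align*}
g_1&=\theta_1\cdot\big([y_1=\alpha]+[y_2=\beta]-(-1)^{(y_1+\alpha)\cdot(y_2+\beta)}\big)+\theta_2\cdot[y_1=\alpha]+\theta_4\cdot[y_2=\beta],\\
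g_2&=\theta_2\cdot\big((-1)^{y_2\cdot y_3}-[y_3=0]\big)+\theta_1\cdot[y_3=0],\\
g_3&=\theta_3\cdot(-1)^{y_3\cdot y_4},\\
g_4&=\theta_4\cdot\big((-1)^{y_4\cdot y_1}-[y_4=0]\big)-\theta_1\cdot[y_4=0].
\end{align*}

We first check that $g$ is flat. The transform of $\theta_i$ on $Q$ is $\pm4[q=q_i]$. On $X^2$, the functions $(-1)^{(y+\alpha)\cdot(y'+\beta)}$, $[y=\alpha]$ and $[y'=\beta]$ have transforms
\[
|X|\,\rho,\qquad |X|\,\rho\cdot[z'=0],\qquad |X|\,\rho\cdot[z=0],\qquad\text{where }\rho=(-1)^{z\cdot z'+\alpha\cdot z+\beta\cdot z'}.
\]
Since $4|X|=L$, we obtain the following values, where $\delta_i=[z_i=0]$.
\[
\begin{array}{c|cccc}
 & q=q_1 & q=q_2 & q=q_3 & q=q_4\\ \hline
|\wh g_1+\wh g_3|/L & |\delta_1+\delta_2-1| & \delta_2 & 1 & \delta_1\\
|\wh g_2+\wh g_4|/L & |\delta_2-\delta_1| & 1-\delta_2 & 0 & 1-\delta_1
\end{array}
\]
In each column, one entry is $1$ and the other is $0$. So $g$ is flat.

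Now we read off the values of $g$. For $j=2,3,4$, the function $g_j$ is $\pm1$ on $W_j$. On $Q_0$ we have $g=\theta_1-\theta_1=0$. For fixed $(y_1,y_2)\ne(\alpha,\beta)$, the function $g_1$ equals $\pm\theta_i$ for an index $i\in\{1,2,4\}$ determined by $y_1,y_2,\alpha,\beta$. For $(y_1,y_2)=(\alpha,\beta)$, it equals $\theta_1+\theta_2+\theta_4$.

If $\gamma=d_1$, take all the signs to be positive. On $Q_1$ we then have $g=\theta_1+\theta_2+\theta_3+\theta_4=4[\eta=0]$, which proves (2).

Otherwise $(\alpha,\beta)\ne(0,0)$, so $g_1=\pm\theta_i$ on $Q_1$ for some $i\in\{1,2,4\}$. Order $Q$ so that $q_i+q_3$ is the nonzero vector orthogonal to $\lambda$. Choose the signs of $\theta_1,\theta_2,\theta_4$ so that all three equal $1$ at $\eta_0$. Their sum is $3$ at $\eta_0$. It is $\pm1$ elsewhere, since a nonzero linear function on $Q$ is not constant on three points. Finally, choose the sign of $\theta_3$ so that $\theta_3(0)=g_1(d_1)$. On $Q_1$, the function $g=\pm\theta_i+\theta_3$ is then $\pm2$ for $\eta\in\{0,\lambda\}$ and $0$ for the other two values of $\eta$. This proves (1).
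\end{proof}

The next proof has three steps. We find where $h-g$ is odd, list the few possibilities for $h-g$, and then exclude them by computing the mass of $g$ on each $W_j$.

\faraway*

\begin{proof}
Put $e=h-g$, and suppose that $|\wh e|\le4$ everywhere. Then $\|e\|_2^2\le16$.

\medskip\noindent\emph{Step 1: $e$ is odd exactly on $O$.}
The transform of $v=g-\sum_j1_{W_j}$ is divisible by $L$. Modulo $2$, we have $v\equiv1_\Lambda+e+1_{\Lambda_0}\equiv1_O+e$. So $v$ is odd at no more than $20<L$ points. By Proposition~\ref{prop:div}(2), it is even everywhere.

\medskip\noindent\emph{Step 2: $e$ is $\pm1$ on $O$ and has at most one other nonzero value. That value, if present, is $\pm2$ and occurs in $O+\ell$.}

The points of $O$ are affinely independent and include $0$. Their span is the three-dimensional subspace $\Pi=O\cup(O+\ell)$. Call the eight cosets of $\Pi^\perp$ \emph{cells}, and let $P$ be the transform of $e1_\Pi$. On each cell, $P$ is constant and equals the mean of $\wh e$. In particular, $|P|\le4$.

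For $\tau=\pm1$, put $c_\tau(o)=e(o)+\tau e(o+\ell)$ for $o\in O$. These eight numbers are odd. On the four cells where $(-1)^{\ell\cdot z}=\tau$, we have
\[
P(z)=\sum_{o\in O}c_\tau(o)(-1)^{o\cdot z}.
\]
Up to a common sign, the signs $(-1)^{o\cdot z}$ run over all patterns with product $\tau$. Let $m_\tau=\tau\prod_oc_\tau(o)$. The maximum of $|P|$ on these cells is thus $\sum_o|c_\tau(o)|$ if $m_\tau>0$, and it is $\sum_o|c_\tau(o)|-2\min_o|c_\tau(o)|$ if $m_\tau<0$. Since $|P|\le4$, only three cases remain, up to reordering.
\[
\begin{array}{c|c|c}
\text{values of }|c_\tau| & m_\tau & \text{values of }|P|\text{ on the four cells}\\ \hline
1,1,1,1 & 1 & 4,0,0,0\\
1,1,1,1 & -1 & 2,2,2,2\\
3,1,1,1 & -3 & 4,4,4,0
\end{array}
\]
By Step 1,
\[
m_1m_{-1}=-\prod_{o\in O}\big(e(o)^2-e(o+\ell)^2\big)\equiv-1\pmod4.
\]
So exactly one of the two values of $\tau$ falls in the middle row. In particular, at most one of the eight numbers $c_\tau(o)$ is $\pm3$, and the rest are $\pm1$. Solving for $e(o)$ and $e(o+\ell)$ shows that $e$ has the claimed form on $\Pi$.

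It remains to show that $r=\wh e-P$ vanishes. Its coefficients are even, so $r$ is constant modulo $4$. There is a cell with $|P|=4$. On this cell $|\wh e|\le4$ and $\wh e$ has mean $\pm4$, which forces $r=0$ there. Hence $r\equiv0\pmod4$ everywhere. On each of the four cells with $|P|=2$, it follows that $\wh e$ takes values in $\{\pm2\}$ and has mean $\pm2$, so again $r=0$. Thus $r$ is supported on the cells with $P=0$. There are at most three of these, and $|r|\le4$ on them. So $\E|r|\le3/2$, and the even coefficients of $r$ are all zero.

\medskip\noindent\emph{Step 3: the mass of $g$.}
By Step 2, $g=h-e$ takes values in $\{0,\pm2\}$ at $d_0$ and $d_1$. Elsewhere it is $\pm1$ on $\Lambda_0$ and zero off $\Lambda_0$, with at most one exception. The exception is either a value $\pm2$ off $\Lambda_0$ or a value $\pm3$ on $\Lambda_0$. Flatness requires $\|g\|_2^2=|\Lambda_0|+16$. The only way to reach this total is to have $|g(d_0)|=|g(d_1)|=2$ and one value $\pm3$ on $\Lambda_0$. Writing $M_j=\sum_{x\in W_j\cap\Lambda_0}g(x)^2$, we conclude that
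\begin{equation}\label{eq:mass}
M_j=L^2/4+4\qquad\text{for some }j.
\end{equation}

Write $\wh g=G_0+(-1)^{z_0}G_1$, where $G_0$ and $G_1$ do not depend on $z_0$. Since $|G_0\pm G_1|=L$, at every frequency one of $G_0,G_1$ is $0$ and the other is $\pm L$. Fix $q$, and take expectations over $z_1,\dots,z_4$ for the rest of the proof. We have
\[
G_1=g(d_1)+F_1(z_1,z_2)+F_3(z_3,z_4),\qquad G_0=g(d_0)+F_2(z_2,z_3)+F_4(z_4,z_1),
\]
where $F_j$ is the contribution of $W_j\cap\Lambda_0$. Each $F_j$ has mean zero. We claim that
\begin{equation}\label{eq:claim}
\E F_j^2\in4L\Z+[-8,0]\qquad\text{for every }j.
\end{equation}

Call $G_\eps$ \emph{mixed} if neither of its two terms $F_j$ is identically zero. Suppose that $G_1$ is mixed. Then $F_1$ and $F_3$ are independent and nonconstant, while $G_1$ takes values in $\{0,\pm L\}$. So each of $F_1,F_3$ takes exactly two values, which differ by $L$. We can therefore write $G_1=\frac L2(b_1+b_3)$, where $b_j$ is a $\pm1$-valued function of $(z_j,z_{j+1})$ and $F_j=\frac L2(b_j-\E b_j)$. The same applies to $G_0$, with $b_2$ and $b_4$. There are three cases.

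\begin{itemize}
\item \emph{Neither is mixed.} Then $G_1$ depends on only one of the pairs $(z_1,z_2)$, $(z_3,z_4)$, and $G_0$ depends on only one of $(z_2,z_3)$, $(z_4,z_1)$. These two pairs share a single variable. Since $G_0^2+G_1^2=L^2$, both squares depend only on that variable. Hence $\E G_\eps^2$ is a multiple of $L^2/|X|=4L$. Each $\E F_j^2$ is either $0$ or $\E G_\eps^2-4$, and \eqref{eq:claim} follows.

\item \emph{Exactly one is mixed.} By symmetry, assume that $G_1$ is mixed and $G_0$ depends only on $(z_2,z_3)$. Then $G_1^2$, and hence $b_1b_3$, depends only on $(z_2,z_3)$. So $b_1$ depends only on $z_2$, and $b_3$ only on $z_3$. Their means are multiples of $2/|X|=8/L$, which makes $\E G_1$ a multiple of $4$. But $\E G_1=g(d_1)=\pm2$, so this case does not occur.

\item \emph{Both are mixed.} Exactly one of $G_0,G_1$ vanishes at each frequency, so $b_1b_3=-b_2b_4$. Put $\nu_j=\frac L2\E b_j$. Independence gives $\nu_1\nu_3=-\nu_2\nu_4$, and therefore
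\[
\nu_1^2+\nu_2^2+\nu_3^2+\nu_4^2=(\nu_1+\nu_3)^2+(\nu_2+\nu_4)^2=g(d_1)^2+g(d_0)^2=8.
\]
As $\E F_j^2=L^2/4-\nu_j^2$, we again obtain \eqref{eq:claim}.
\end{itemize}

By Parseval's identity, $M_j$ is the average of $\E F_j^2$ over the four values of $q$. So \eqref{eq:claim} gives $M_j\in L\Z+[-8,0]$ for every $j$. Since $L\ge32$, this contradicts \eqref{eq:mass}.
\end{proof}

\section{Proofs of Lemma~\ref{lem:round} and Lemma~\ref{lem:stable}}\label{sec:structure}

We begin with the rounding lemma. On an affine subspace of dimension $t$, adding multiples of $2^t$ to a function does not affect whether its coefficients are integers. The proof applies the inequality $c^2\le c^4$ to these integers and averages over the subspace.

\rounding*

\begin{proof}
We first show that every integer-valued $\psi=\wh c$ that is congruent modulo $2^t$ to the transform of an integer-valued function satisfies
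\begin{equation}\label{eq:fourth}
\E\psi^2\le\sum_xc(x)^4+3\cdot2^{-t}(\E\psi^2)^2+4^{-t}\,\E\psi^4.
\end{equation}
Let $\phi\colon\F_2^t\to\F_2^k$ be an affine map. A character composed with $\phi$ is a character up to sign, and a function from $\F_2^t$ to $2^t\Z$ has integer coefficients. So $\psi\circ\phi$ has integer coefficients. The sum of their squares is at most the sum of their fourth powers, which means that
\[
\E_r\,\psi(\phi(r))^2\le\E_{r_1,r_2,r_3}\,\psi(\phi(r_1))\,\psi(\phi(r_2))\,\psi(\phi(r_3))\,\psi(\phi(r_1+r_2+r_3)).
\]
Now average over a uniformly random affine map $\phi$. The left side becomes $\E\psi^2$. If $r_1,r_2,r_3$ are distinct, then their images are independent and uniform, and the product on the right has mean $\sum_xc(x)^4$. If exactly two of them agree, which has probability at most $3\cdot2^{-t}$, then the product has mean $(\E\psi^2)^2$. If all three agree, which has probability $4^{-t}$, then it has mean $\E\psi^4$. This proves \eqref{eq:fourth}.

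Obtain $e$ by rounding each coefficient of $u$ to a nearest integer, and put $u_1=u-\wh e$. Then $\|e\|_2^2\le4\,\E u^2$ and $\E u_1^2\le\E u^2$, and the coefficients of $u_1$ are at most $1/2$ in absolute value. Next, obtain $w$ by rounding each value of $u_1/2^t$ to a nearest integer, and put $\psi=u_1-2^tw$. Then $|\psi|\le2^{t-1}$ and $\E\psi^2\le2^t/20$. Also,
\[
\E|2^tw|\le2^t\,\E w^2\le4\cdot2^{-t}\,\E u_1^2\le1/5,
\]
so the coefficients of $\psi$ are at most $7/10$ in absolute value. Since $\psi\equiv\wh{v-e}\pmod{2^t}$, we may apply \eqref{eq:fourth} to get
\[
\E\psi^2\le\Big(\frac{49}{100}+\frac3{20}+\frac14\Big)\E\psi^2=\frac{89}{100}\,\E\psi^2.
\]
Hence $\psi=0$, and $u\equiv\wh e\pmod{2^t}$.
\end{proof}

In Lemma~\ref{lem:stable} we only have an upper bound on $|\wh h|$, so $|\wh h|$ may fall far below $L$ on a small set. We choose a scale $2^t$ at which such drops have little effect, and round at that scale.

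\stable*

\begin{proof}
Let $s$ be the sign of $\wh h$, with $s=1$ where $\wh h=0$, and let $D=|\wh h|-L$. Thus $\wh h=Ls+sD$ and $-L\le D\le K$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\E\,D(2L+D)=\|h\|_2^2-L^2\ge-16.
\end{equation}
Considering the two signs of $D$ separately, we also have the pointwise bound
\begin{equation}\label{eq:pointwise}
D(2L+D)\le4LK-L|D|.
\end{equation}
Together these give $\E|D|\le4K+16/L\le5K$.

\medskip\noindent\emph{Choosing the scale.}
Let $\kappa=1/100$. Summing two geometric series gives $\sum_{t\in\Z}\min(2^t,2^{-t}D^2)\le4|D|$. The interval $[a/10,a/5]$ contains at least $a/20$ integers, and $400K/a\le\kappa$. So some integer $t$ in this interval satisfies
\[
\E\min(4^t,D^2)\le\kappa2^t.
\]
Let $u(z)$ be a residue of $s(z)D(z)$ modulo $2^t$ of least absolute value. Then $u\equiv\wh h\pmod{2^t}$ and $\E u^2\le\kappa2^t$. Lemma~\ref{lem:round} gives an integer-valued $e$ with
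\[
\wh e\equiv sD\pmod{2^t}\qquad\text{and}\qquad\|e\|_1\le\|e\|_2^2\le4\kappa2^t\le2^{a/5}.
\]
Put $g=h-e$.

\medskip\noindent\emph{The function $g$ is flat.}
Let $B$ be the set of frequencies where $\wh e\ne sD$. On $B$, at least one of $|D|$ and $|\wh e|$ is $2^{t-1}$ or more. Markov's inequality and the Cauchy--Schwarz inequality then give
\[
\Pr(B)\le20\kappa2^{-t}\qquad\text{and}\qquad\E\big(|\wh e|1_B\big)\le\sqrt{4\kappa2^t\cdot20\kappa2^{-t}}\le9\kappa.
\]
The function $\wh e$ is nearly uncorrelated with $s$. Indeed, $Ls=\wh h-sD$ and $|h|\le1$, so
\[
|\E\,s\wh e|\le\frac{\big|\sum_xh(x)e(x)\big|+\|e\|_1\,\E|D|}{L}\le\frac{(1+5K)2^{a/5}}{L}\le\kappa.
\]
Outside $B$ we have $D=s\wh e$. Hence $\E(D1_{B^c})\le10\kappa$ and $\E(D^21_{B^c})\le2^t$. Insert these bounds into \eqref{eq:parseval}, and use \eqref{eq:pointwise} on $B$. This gives
\[
\E\big(|D|1_B\big)\le20\kappa+\frac{16+2^t}{L}+4K\Pr(B)\le21\kappa,
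\]
where the last step uses $a/10\le t\le a/5$ and $a\ge40000K$. Therefore
\[
\E|\wh g-Ls|=\E\big(|sD-\wh e|1_B\big)\le30\kappa<1.
\]
By Proposition~\ref{prop:div}(1), every value of $\wh g$ is an odd multiple of $L$. Since $|\wh g|\le L+K+2^{a/5}<3L$, the function $g$ is flat.

\medskip\noindent\emph{The case $K=4$.}
As $|\wh e|<L$, we now have $s=\wh g/L$ and $D=s\wh e$ everywhere. Thus
\[
|\E D^3|=\frac1L\Big|\sum_{x,x',x''}e(x)e(x')e(x'')\,g(x+x'+x'')\Big|\le\frac{2^{3a/5}(1+2^{a/5})}{L}\le1.
\]
Since $D$ is an integer and $D\le4$, we have $D^2\le|D|^3\le128-D^3$. It follows that $\|e\|_2^2=\E D^2\le129$. In particular $|g|\le12$ everywhere, and the support of $e$ spans a subspace $V$ of dimension at most $129$.

On each coset of $V^\perp$, the function $\wh e$ is constant. The mean of $\wh g$ on the coset is at most $\sum_{x\in V}|g(x)|\le12\cdot2^{129}<L$ in absolute value, so $s$ takes both signs there. Since $s\wh e=D\le4$ at every frequency, we conclude that $|\wh e|\le4$.
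\end{proof}

\end{document}
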